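# Asymptotic equivalence of case-control and random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A case-control sample has fixed numbers of cases and controls, but it is routinely analysed as if these numbers were random. We determine when this is harmless for every statistical decision problem. Under a moment condition on the likelihood ratios, case-control, i.i.d. and Poisson sampling are asymptotically equivalent in Le Cam's sense if and only if the model is totally bounded in Hellinger distance. The proof rests on a general answer to Le Cam's question of how much information additional observations contain. For an arbitrary family with bounded likelihood ratios and minimax squared Hellinger risk $r_n$, the deficiency of $n$ observations with respect to $n+m$ is of order $\min\{1,m(r_n/n)^{1/2}\}$. This holds once $nr_n$ is large, up to a constant factor in the index of $r_n$. In smooth nonparametric models, the distance between case-control and i.i.d. sampling is the minimax estimation rate, up to a logarithmic factor. In the gene-environment model with unspecified environment distribution, the two designs stay a positive distance apart.

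*Keywords:* case-control study; deficiency; Le Cam equivalence; minimax risk; Poissonization; sample amplification

## 1. Introduction

In a case-control study, the investigator decides in advance how many cases and controls to recruit. The observations are therefore not identically distributed, whereas most large-sample theory is written for i.i.d. data. The usual remedy is to proceed as if each subject had been declared a case at random. Prentice and Pyke (1979) justified this for logistic regression. Breslow *et al.* (2000), using McNeney (1998), justified it for the semiparametric efficiency bound. Ma (2010) argued that a case-control sample always behaves, to first order, like an i.i.d. sample from a hypothetical population with the case fraction of the study. She used this to construct an efficient estimator in the gene-environment model of Chatterjee and Carroll (2005). See Liang *et al.* (2019) for a later development, and Chiba and Morikawa (2026) for a related local theory for survey designs.

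These results concern root-$N$ estimation of a finite-dimensional parameter. They do not say whether the designs carry the same information for other tasks, such as estimating a risk curve or selecting among many markers. The number of cases in a random sample fluctuates by about $N^{1/2}$, so this question leads to a problem posed by Le Cam (1974): how much information do $m$ further observations add to $n$?

Le Cam showed that $n^{1/2}$ further observations are negligible if the squared Hellinger risk is $o(n^{-1/2})$. Helgeland (1982) and Mammen (1986) obtained sharper results for finite-dimensional models. Low and Zhou (2007) weakened Le Cam's condition and gave counterexamples on rough Besov classes, and Ray and Schmidt-Hieber (2018) gave upper bounds on Hölder classes. Axelrod *et al.* (2020, 2024) studied the problem under the name of sample amplification. They bounded the deficiency by the $\chi^2$ estimation risk and proved matching lower bounds for exponential families, product models and Lipschitz densities. They also showed that no relation between amplification and estimation holds for all families. To our knowledge, the existing lower bounds all use special structure of the model, and no necessary and sufficient condition is known for a general class of models.

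In Section 2 we show that, in any model, comparing fixed with Poisson sample sizes is equivalent to Le Cam's problem. In Section 3 we prove a lower bound for that problem which holds for every dominated family. It matches the known upper bound whenever likelihood ratios are bounded, and it yields the necessary and sufficient condition for equivalence of the designs. Section 4 gives examples, including the rate in smooth models and the failure of equivalence in the gene-environment model. Section 5 states what remains open. The longer proofs are in the Appendix.

## 2. Fixed versus random numbers of cases

Let $P_{0,\theta}$ and $P_{1,\theta}$, $\theta\in\Theta$, be the covariate distributions of controls and cases on a standard Borel space. The set $\Theta$ is arbitrary. For $j=(j_0,j_1)$, let $\mathcal G(j)$ be the experiment that observes $j_0$ controls and $j_1$ cases. If $J$ is random, with a law free of $\theta$, then $\mathcal G(J)$ observes $J$ and a sample of that size.

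Write $N=N_0+N_1$ and keep $\rho=N_1/N\in(0,1)$ fixed. We compare three designs.

- The case-control design is $\mathcal C_N=\mathcal G(N_0,N_1)$.
- The i.i.d. design $\mathcal I_N$ has $J_1\sim\mathrm{Binomial}(N,\rho)$ and $J_0=N-J_1$. This is Ma's hypothetical population. Under a logistic model it is a prospective sample with a shifted intercept.
- The Poisson design $\mathcal R_N$ has independent Poisson counts with means $N_0$ and $N_1$.

Let $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For experiments $\mathcal E=(P_\theta)$ and $\mathcal F=(Q_\theta)$, the deficiency and the Le Cam distance are
$$
\delta(\mathcal E,\mathcal F)=\inf_K\sup_\theta\|KP_\theta-Q_\theta\|,\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\},
$$
where $K$ ranges over Markov kernels. If a loss has range of length $L$, every risk function available in $\mathcal F$ can be matched in $\mathcal E$ to within $L\delta(\mathcal E,\mathcal F)$. Restricting $\Theta$ can only decrease a deficiency. Throughout, $c$ and $C$ are positive constants that depend only on $\rho$ and on the constants in the stated conditions.

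The first order comparison is easy. A sample larger by $L<N$ subjects contains the smaller one, except on an event controlled by Chebyshev's inequality. Hence
$$
\delta(\mathcal C_N,\mathcal I_{N-L})+\delta(\mathcal I_{N+L},\mathcal C_N)\le CN/L^2. \tag{2.1}
$$
Taking $L$ near $N^{2/3}$ transfers every conclusion that is insensitive to a relative change of $o(1)$ in $N$, including first order efficiency bounds.

To compare the designs at the same $N$, let $\mathcal P=\{P_{0,\theta}\otimes P_{1,\theta}\}$ be the family of laws of one case-control pair. For this or any other family, let $\mathcal P^n$ be the experiment with $n$ i.i.d. observations, and put
$$
\delta_n(m)=\delta(\mathcal P^n,\mathcal P^{n+m}).
$$
Observations can be set aside or discarded, so $\delta_n(m)$ is nonincreasing in $n$ and nondecreasing in $m$. The triangle inequality then gives
$$
\delta_n(km)\le k\,\delta_n(m). \tag{2.2}
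$$

**Proposition 1.** *Let $n_*=\lfloor\min(N_0,N_1)/2\rfloor\ge1$. In every model,*
$$
\Delta(\mathcal C_N,\mathcal I_N)+\Delta(\mathcal C_N,\mathcal R_N)\le C\delta_{n_*}(\lceil n_*^{1/2}\rceil)+C/N, \tag{2.3}
$$
*and, for all integers $m,T\ge1$,*
$$
\delta_{2N}(m)\le 2T\{\Delta(\mathcal C_N,\mathcal R_N)+1/N\}+Cm(TN)^{-1/2}. \tag{2.4}
$$
*If $P_{0,\theta}$ does not depend on $\theta$, then (2.4) also holds with $\mathcal I_N$ in place of $\mathcal R_N$.*

Letting $T\to\infty$ slowly, we see that in a fixed model $\Delta(\mathcal C_N,\mathcal R_N)\to0$ if and only if $\delta_n(\lceil n^{1/2}\rceil)\to0$.

*Proof.* Suppose that all coordinates of $j$ and $j'$ are at least $n_*$. Enlarging $n_*$ of the pairs and discarding the surplus gives $\Delta\{\mathcal G(j),\mathcal G(j')\}\le\delta_{n_*}(|j-j'|_\infty)$. Let $\xi=J-(N_0,N_1)$. In both random designs, $E|\xi|_\infty\le CN^{1/2}$ and $\Pr(\min J<n_*)\le C/N$. Averaging over $J$ and using (2.2) proves (2.3).

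For (2.4), let $S_T$ be a sum of $T$ independent copies of $\xi$, and read negative counts as zero. We claim that, for $j\ge(2N,2N)$,
$$
\delta\{\mathcal G(j),\mathcal G(j+S_T)\}\le T[\delta\{\mathcal C_N,\mathcal G(J)\}+1/N], \tag{2.5}
$$
and that the same holds with the arguments of both deficiencies reversed.

For $j'\ge(N_0,N_1)$, set aside $j'-(N_0,N_1)$ observations and transform the rest. This shows that each deficiency between $\mathcal G(j')$ and $\mathcal G(j'+\xi)$ is at most the corresponding one between $\mathcal C_N$ and $\mathcal G(J)$. Apply this along the walk $j+S_t$, stopped when it first fails to dominate $(N_0,N_1)$. In the reverse direction, first draw the previous position from its conditional law given the present one, which is free of $\theta$. By Kolmogorov's inequality, the walk is stopped by time $T$ with probability at most $T/N$. This proves the claim.

Now apply the claim at $j=(2N,2N)$ and at $j+(m,m)$. Shifting a unimodal law on the integers by one moves it, in total variation, by its largest point mass. In the Poisson design, the laws of $S_T$ and $S_T+(m,m)$ are therefore within $Cm(TN)^{-1/2}$, which gives (2.4). If the control law is known, only the number of cases matters, and the same argument applies to its binomial law. ∎

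## 3. The information in additional observations

### 3.1. Estimation risk

From now on, $\mathcal P$ is a family of densities $p$ with respect to a probability measure $\mu$. Write $h^2(P,Q)=\int(\sqrt p-\sqrt q)^2\,d\mu$. The Kullback–Leibler divergence satisfies $\mathrm{KL}\ge h^2$. Define
$$
r_n=\inf_f\sup_{P\in\mathcal P}E_P\|f(X_1,\dots,X_n)-\sqrt p\|^2_{L_2(\mu)} .
$$
This sequence is nonincreasing and at most one. We use two standard facts about it.

First, replacing $f$ by a nearly closest element of a countable dense subset of $\mathcal P$ gives estimators $\hat P\in\mathcal P$ with $\sup_PEh^2(\hat P,P)\le4r_n+\varepsilon$, for any $\varepsilon>0$.

Second, $r_n$ is the supremum of the Bayes risks over finitely supported priors. Indeed, estimators with values in the unit ball form a weakly compact convex subset of $L_2\{\mu^n;L_2(\mu)\}$. Each risk is convex and lower semicontinuous on this set, so the minimax theorem of Sion (1958) applies.

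We consider three conditions, in increasing order of strength.

- **(L1)** For some probability density $q$, $\int p\log_+^2(p/q)\,d\mu\le B$ for all $p\in\mathcal P$.
- **(L2)** $\int p^3/p'^2\,d\mu\le B$ for all $p,p'\in\mathcal P$.
- **(L3)** $p\le Bp'$ for all $p,p'\in\mathcal P$.

None of them involves smoothness, convexity or dimension.

### 3.2. Construction of the transformation

The following procedure converts a case-control sample into one of the random designs. The idea of hiding simulated observations among real ones is taken from Low and Zhou (2007) and Axelrod *et al.* (2024).

*Step 1.* Draw the counts $J$ of the target design.

*Step 2.* Take $n=n_*$ case-control pairs and compute $\hat P$ from the first $\lfloor n/2\rfloor$ of them.

*Step 3.* Draw one pair from $\hat P$ and insert it at a uniformly random position among the other $\lceil n/2\rceil$.

*Step 4.* Repeat Steps 2 and 3 until there are at least $J_0$ controls and $J_1$ cases, and discard the surplus.

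Put $n'=\lceil n/2\rceil+1$ and $t=\hat p/p$, and assume (L2). Given $\hat P$, the block produced in Step 3 has density $n'^{-1}\sum_it(x_i)$ with respect to $P^{n'}$. Its distance from $P^{n'}$ is at most $(\chi^2/n')^{1/2}/2$, where $\chi^2=\int(t-1)^2\,dP$. Under (L3), $\chi^2\le Ch^2(\hat P,P)$. Under (L2), the Cauchy–Schwarz inequality gives
$$
\chi^2\le h(\hat P,P)\Big\{\int(t-1)^2(1+\sqrt t)^2\,dP\Big\}^{1/2}\le Ch(\hat P,P).
$$
Together with (2.2), this proves that, for any family and $n\ge2$,
$$
\delta_n(m)\le Cm\,n^{-1/2}\,r_{\lfloor n/2\rfloor}^{\,a},\qquad a=1/4\text{ under (L2)},\quad a=1/2\text{ under (L3)}. \tag{3.1}
$$

### 3.3. Optimality and equivalence

Our main result is that, under (L3), no transformation does essentially better, whatever the family.

**Theorem 1.** *Let $\mathcal P$ be any family satisfying (L3). If $n\ge2$ and $nr_{2n}\ge C$, then for every $m\ge1$,*
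$$
c\min\Big\{1,\;m\Big(\frac{r_{2n}}n\Big)^{1/2}\Big\}\;\le\;\delta_n(m)\;\le\;C\min\Big\{1,\;m\Big(\frac{r_{\lfloor n/2\rfloor}}n\Big)^{1/2}\Big\}.
$$

The lower bound comes from an inequality that needs none of the three conditions. For a finitely supported prior, let $\hat p_k$ be the posterior mean density after $k$ observations. Define
$$
v_k=\sup_{\text{priors}}E\log^2\{p_\theta(X_{k+1})/\hat p_k(X_{k+1})\},
$$
where $\theta$ is drawn from the prior.

**Proposition 2.** *For every dominated family and all $n,m\ge1$ with $r_{n+m}>0$,*
$$
\delta_n(m)\ge1-\frac{9\{1+nv_{n-1}+(n+m)v_{n+m-1}\}}{(m\,r_{n+m})^2}.
$$
*Moreover, $v_k\le C$ under (L1), and $v_k\le Cr_k$ under (L3).*

The proof has three steps. A least favourable prior makes the log posterior probability of the truth grow by the same expected amount at every parameter value in its support. A leave-one-out argument shows that this quantity fluctuates little. Finally, no kernel can increase it appreciably.

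We now return to the designs, with $\mathcal P$ the family of pairs. Call the model a *product model* if the control law and the case law vary independently of each other.

**Theorem 2.** *Let $n_0=\lfloor\min(N_0,N_1)/4\rfloor\ge1$. The model may depend on $N$.*

(a) *Under (L1), $\Delta(\mathcal C_N,\mathcal R_N)\ge c\,r_{4N}^2-1/N$.*

(b) *Under (L2), $\Delta(\mathcal C_N,\mathcal I_N)+\Delta(\mathcal C_N,\mathcal R_N)\le C(r_{n_0}^{1/4}+1/N)$.*

(c) *Under (L3), the exponents $2$ and $1/4$ can be replaced by $1$ and $1/2$.*

(d) *In a product model, the lower bounds also hold for $\Delta(\mathcal C_N,\mathcal I_N)$.*

*In particular, for a fixed model satisfying (L2), the three designs are asymptotically equivalent if and only if $\mathcal P$ is totally bounded in Hellinger distance. In a product model, this is also necessary and sufficient for the equivalence of $\mathcal C_N$ and $\mathcal I_N$ alone. Necessity requires only (L1).*

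Taking the control law to be known gives the same criterion for the Poissonization of a single i.i.d. sample. Some restriction is needed in (d): if $P_{0,\theta}=P_{1,\theta}$ for all $\theta$, then $\mathcal C_N$ and $\mathcal I_N$ are exactly equivalent, however large the model.

## 4. Examples

Suppose first that (L3) holds and that the Hellinger metric entropy of $\mathcal P$ is of order $\varepsilon^{-\alpha}$. Then $r_n\asymp n^{-2/(2+\alpha)}$ (Birgé (1983), Yang and Barron (1999)), and Theorem 1 gives
$$
\delta_n(m)\asymp\min\{1,\;m\,n^{-(4+\alpha)/(4+2\alpha)}\}.
$$
Thus metric entropy alone determines how many observations can be added unnoticed. For densities on $[0,1]$ lying between $1/2$ and $2$, the threshold is $n^{5/6}$ if they are monotone and $n^{9/10}$ if they are convex. The threshold $n^{5/6}$ found by Axelrod *et al.* (2024) for Lipschitz densities is another instance of $\alpha=1$.

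The next result shows that the exponent $1/2$ in Theorem 2(c) is sharp.

**Theorem 3.** *Let the control and case densities each range over all densities on $[0,1]^k$ with values in $[1/2,2]$ and Hölder norm of order $s>0$ at most $2$. For all large $N$,*
$$
c\,\frac{N^{-s/(2s+k)}}{(\log N)^{1/2}}\le\delta(\mathcal C_N,\mathcal I_N)\le\Delta(\mathcal C_N,\mathcal I_N)\le C\,N^{-s/(2s+k)}.
$$
*The same holds with $\mathcal R_N$ in place of $\mathcal I_N$.*

Ma (2010) asked whether fixing the number of cases might yield more information than random sampling. The direction of the lower bound shows that, for some decision problems, the random design is the better one.

The exponent $1$ in Theorem 2(c) is also sharp. Let everything be known except the case density on a set of known probability $\varepsilon$. On that set, let the density vary freely between $1/2$ and $3/2$ times a fixed atomless reference. Then $r_n\asymp\varepsilon$ for all $n$. Only the number of cases falling in the set matters. In the three designs this number is $\mathrm{Binomial}(N_1,\varepsilon)$, $\mathrm{Binomial}(N,\rho\varepsilon)$ and $\mathrm{Poisson}(N_1\varepsilon)$, and these laws are within $2\varepsilon$ of one another.

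For a high-dimensional example, let $G\sim N(0,I_p)$ in the population and $\operatorname{logit}\Pr(D=1\mid G)=\beta_c+\beta^{\mathrm T}G$, with $\beta_c$ fixed and $\|\beta\|\le1$. Condition (L2) holds uniformly in $p$. The Hellinger distance is comparable to the Euclidean one, so $r_n\asymp\min(1,p/n)$. The three designs are therefore asymptotically equivalent if and only if $p/N\to0$.

Finally, consider the model of Ma (2010),
$$
\operatorname{logit}\Pr(D=1\mid G,E)=\beta_c+\beta_1G+\beta_2E+\beta_3GE,
$$
where $G$ and $E$ are independent in the population and $E$ has law $\eta$. Suppose that $G$ takes finitely many values with probabilities bounded below, that $E$ and $\beta$ are bounded, and that $\eta$ ranges over a class with bounded likelihood ratios. By Theorem 2, the three designs are asymptotically equivalent exactly when that class is totally bounded. Any common modulus of continuity of the densities suffices. The situation changes if $\eta$ is left unspecified.

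**Proposition 3.** *Let $\eta$ be unrestricted. Fix $\beta$, a law for $G$ and an atomless $\eta_0$. In the corresponding hypothetical population, put $w(e)=\Pr(D=1\mid E=e)$ and $R^2=\operatorname{var}\{w(E)\}/\{\rho(1-\rho)\}$. If $R^2>0$, then both $\delta(\mathcal C_N,\mathcal I_N)$ and $\delta(\mathcal I_N,\mathcal C_N)$ have lower limit at least*
$$
\|N(0,1)-N(0,1-R^2)\|>0 .
$$

By (2.1), Ma's first order conclusion about estimating $\beta$ is unaffected. However, it cannot be extended to all decision problems in her model.

## 5. Conclusion

Under a moment condition, the fixed, i.i.d. and Poisson designs are interchangeable for all statistical purposes exactly when the model can be estimated uniformly consistently. Behind this is a relation valid for all families with bounded likelihood ratios: the value of one more observation is the minimax Hellinger rate divided by $n^{1/2}$.

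Three questions remain. We have no characterization by estimation risk when densities may vanish, and the counterexamples of Low and Zhou (2007) show that this case is different. For $\mathcal C_N$ and $\mathcal I_N$ alone, our converse covers product models and Proposition 3, but not every model that links the two groups. We also do not know whether the logarithm in Theorem 3 can be removed.

## Appendix

### Proof of Proposition 2

For a finitely supported prior $\pi$, let $p_\pi$ be the mixture density of the sample, and define the information density
$$
\iota_k=\log\frac{\prod_{i\le k}p_\theta(X_i)}{p_\pi(X_1,\dots,X_k)} .
$$
By the chain rule,
$$
\Gamma(\pi):=E(\iota_{n+m}-\iota_n)=\sum_{k=n}^{n+m-1}E\,\mathrm{KL}(p_\theta,\hat p_k).
$$

We first choose the prior, as in the redundancy–capacity theorem (see Haussler and Opper (1997)). Take $\pi^0$ whose Bayes risk with $n+m$ observations is at least $r_{n+m}-\varepsilon>0$. Since $\mathrm{KL}\ge h^2$, and Bayes risks decrease with the sample size, $\Gamma(\pi^0)\ge m(r_{n+m}-\varepsilon)$.

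The function $\Gamma$ is a difference of two mutual informations, so it is continuous on the simplex of priors carried by the support of $\pi^0$. Let $\pi$ maximize it there, and write $\Gamma=\Gamma(\pi)$. When $\pi_\theta>0$, the derivative of $E\iota_k$ with respect to $\pi_\theta$ is $E_\theta\iota_k-1$. The Lagrange condition therefore gives
$$
E_\theta\iota_{n+m}-E_\theta\iota_n=\Gamma\ge m(r_{n+m}-\varepsilon)\quad\text{whenever }\pi_\theta>0. \tag{A.1}
$$

Next we bound the fluctuations. Deleting $X_i$ changes $\iota_k$ by the log ratio of $p_\theta(X_i)$ to the predictive density of $X_i$ given the other $k-1$ observations. The Efron–Stein inequality states that $\operatorname{var}(Z)\le\sum_iE(Z-Z_i)^2$ for any $Z_i$ not depending on $X_i$ (Boucheron *et al.* (2013), Section 3.1). Applying it under each $\theta$ gives
$$
\sum_\theta\pi_\theta\operatorname{var}_\theta(\iota_k)\le kv_{k-1}. \tag{A.2}
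$$

The last step adapts the channel coding converse of Verdú and Han (1994). Put $c_\theta=E_\theta\iota_n+\Gamma/3$ and
$$
A_\theta=\Big\{y:\prod_{i\le n+m}p_\theta(y_i)>e^{c_\theta+\Gamma/3}p_\pi(y)\Big\}.
$$
For every $y$, we have $\sum_\theta\pi_\theta e^{c_\theta}1_{A_\theta}(y)\le e^{-\Gamma/3}$. Let $Y$ be the output of any kernel $K$ applied to $n$ observations. On $\{\iota_n\le c_\theta\}$, the density of the input is at most $e^{c_\theta}p_\pi$. Hence
$$
\Pr(\iota_n\le c_\theta,\,Y\in A_\theta)\le\iint\sum_\theta\pi_\theta e^{c_\theta}1_{A_\theta}(y)\,K(dy\mid x)\,p_\pi(x)\,d\mu^n(x)\le e^{-\Gamma/3}\le9/\Gamma^2 .
$$
Chebyshev's inequality and (A.2) now give
$$
\Pr(Y\in A_\theta)\le9(1+nv_{n-1})/\Gamma^2 .
$$
By (A.1) and (A.2), a true sample of size $n+m$ lies in $A_\theta$ with probability at least $1-9(n+m)v_{n+m-1}/\Gamma^2$. The difference of these two probabilities is a lower bound for $\sup_\theta\|KP_\theta^n-P_\theta^{n+m}\|$. Letting $\varepsilon\to0$ proves the inequality.

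Under (L1), write $\log(p_\theta/\hat p_k)=\log(p_\theta/q)-\log(\hat p_k/q)$. Since $t\log^2t\le1$ on $[0,1]$, the first term has second moment at most $B+1$. Given the first $k$ observations, $X_{k+1}$ has density $\hat p_k$. As $t\log_+^2t$ is convex, the second term obeys the same bound. Thus $v_k\le4(B+1)$.

Under (L3), $p_\theta/\hat p_k$ lies in $[1/B,B]$, so
$$
\int p_\theta\log^2(p_\theta/\hat p_k)\,d\mu\le Ch^2(p_\theta,\hat p_k)\le C\,\mathrm{KL}(p_\theta,\hat p_k).
$$
The posterior mean minimizes the Bayes Kullback–Leibler risk. That risk is thus at most $\sup_PE\,\mathrm{KL}(P,\hat P)$ for the estimator of Section 3.1. Since $\mathrm{KL}\le Ch^2$ on $\mathcal P$, we obtain $v_k\le Cr_k$. ∎

### Proof of Theorem 1

The upper bound is (3.1). For the lower bound, we look for a window of sample sizes over which the risk is nearly constant.

Let $A\ge1$ be a large constant and suppose that $nr_{2n}\ge121A^2$. Starting from $k_0=n$, define
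$$
M_l=\lceil A(n/r_{k_l})^{1/2}\rceil,\qquad k_{l+1}=k_l+1+M_l .
$$
Stop at the first $L$ for which $r_{k_{L+1}}\ge r_{k_L}/2$.

Suppose that $k_l\le2n$ and that we have not stopped before $l$. Then $r_{k_i}\ge2^{l-i}r_{2n}$ for $i\le l$, and so
$$
k_{l+1}-n\le3A(n/r_{2n})^{1/2}\sum_{i\ge0}2^{-i/2}\le11A(n/r_{2n})^{1/2}\le n .
$$
By induction, the sequence stays in $[n,2n]$ up to and including the stopping step. It does stop, because $r_{2n}>0$.

Apply Proposition 2 to $k_L+1$ observations and $M_L$ additional ones. Since $nr_{k_L}\ge1$,
$$
\delta_{k_L+1}(M_L)\ge1-\frac{C(1+nr_{k_L})}{A^2nr_{k_L}}\ge\frac12
$$
for $A$ large enough. By monotonicity,
$$
\delta_n(M)\ge1/2,\qquad M=\lceil A(n/r_{2n})^{1/2}\rceil. \tag{A.3}
$$
Finally, (2.2) gives $\delta_n(m)\ge1/(2\lceil M/m\rceil)\ge\min(1,m/M)/4$. ∎

### Proof of Theorem 2

The upper bounds follow from (2.3) and (3.1).

For the lower bounds, put $\varepsilon=\Delta(\mathcal C_N,\mathcal R_N)+1/N$. We may assume $\varepsilon\le1/16$, since otherwise there is nothing to prove. In (2.4), whose constant we take to be $C\ge1$, choose
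$$
T=\lfloor1/(16\varepsilon)\rfloor,\qquad m=\lfloor(TN)^{1/2}/(4C)\rfloor .
$$
Then $m\le2N$ and $\delta_{2N}(m)\le3/8$.

Under (L1), Proposition 2 forces $m\le CN^{1/2}/r_{4N}$. Hence $T\le C/r_{4N}^2$, which gives $\varepsilon\ge cr_{4N}^2$.

Under (L3), if $Nr_{4N}$ is below a constant, then $\varepsilon\ge1/N\ge cr_{4N}$. Otherwise, (A.3) forces $m\le C(N/r_{4N})^{1/2}$, and again $\varepsilon\ge cr_{4N}$.

For (d), apply the same argument to the submodel with a fixed control law, using the last sentence of Proposition 1. By symmetry it also applies with a fixed case law. If $r_n^{(0)}$ and $r_n^{(1)}$ are the risks of the two factors, the product of their estimators shows that $r_n\le2r_n^{(0)}+2r_n^{(1)}$. This proves (d).

It remains to show that, under (L1), $r_n\to0$ if and only if $\mathcal P$ is totally bounded. For a totally bounded family, the minimum distance estimator of Yatracos (1985) is uniformly consistent in total variation, and hence in Hellinger distance.

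Conversely, let $r_n\to0$ and fix $\varepsilon>0$. For some $n$, the event $\{h(\hat P,P)<\varepsilon\}$ has $P^n$-probability at least $1/2$ for every $P\in\mathcal P$. Let $Q$ have the density $q$ in (L1). Then $\mathrm{KL}(P^n,Q^n)\le nB^{1/2}$, so these events have $Q^n$-probability bounded below uniformly in $P$. They are disjoint as $P$ ranges over a $2\varepsilon$-separated set. Every such set is therefore finite. ∎

### Proof of Theorem 3

The upper bound follows from Theorem 2(c), since $r_n\asymp n^{-2s/(2s+k)}$. For the lower bound, fix the control law. We construct a decision problem whose conditional value grows steadily with the number of cases and fluctuates little.

*The submodel.* Divide $[0,1]^k$ into $d=D^k$ equal cubes, where $D=\lfloor a_0N^{1/(2s+k)}\rfloor$, and put $\tau=(d/N)^{1/2}\asymp N^{-s/(2s+k)}$. Let $\psi_j$ be a rescaled copy of a fixed smooth function, supported inside cube $j$, with $|\psi_j|\le1$, $\int\psi_j=0$ and $\int\psi_j^2=\gamma/d$ for a constant $\gamma>0$. For small $a_0$, the case densities
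$$
1+\tau\sum_j\theta_j\psi_j,\qquad\theta\in\{-1,0,1\}^d,
$$
belong to the model. Give $\theta$ the uniform prior.

Given $n$ cases, the $\theta_j$ are independent. The posterior weights of $0,+1,-1$ are proportional to $1,L_j^+,L_j^-$, where
$$
L_j^\pm=\prod_{i\le n}\{1\pm\tau\psi_j(X_i)\}=e^{\pm U_j-V_j},\qquad
V_j=-\tfrac12\sum_{i\le n}\log\{1-\tau^2\psi_j^2(X_i)\}.
$$
We consider only $n$ with $|n-2N|\le\tau N$. Computing means and variances gives $E_\theta(V_j-\gamma)^2\le C\tau^2$ and $E_\theta U_j^2\le C$. So, for some constant $a$, the event
$$
H_j=\{|V_j-\gamma|\le a\tau,\ |U_j|\le a-1\}
$$
has probability at least $1/2$ under every $\theta$. Put $\kappa=e^{-\gamma+a\tau}$.

*The bets.* On coordinate $j$ the statistician may abstain, which pays $g_j=0$. Alternatively, the statistician chooses $u\in[-a,a]$ and receives $g_j=\kappa$ if $\theta_j=0$, and $g_j=-e^{\mp u}/2$ if $\theta_j=\pm1$. The largest posterior expected payoff is
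$$
\varphi_j=\frac{\Phi_j}{1+L_j^++L_j^-},\qquad
\Phi_j=\max\Big\{0,\ \max_{|u|\le a}\Big(\kappa-\frac{e^{-u}L_j^++e^uL_j^-}2\Big)\Big\}.
$$
Let $F=d^{-1/2}\sum_j\varphi_j$, and let $f(n)=EF$ under the joint law of $\theta$ and the data. We show that
$$
\operatorname{var}(F)\le C\tau^2,\qquad f(n+1)-f(n)\ge c\tau N^{-1/2}. \tag{A.4}
$$

Since $0\le\varphi_j\le(\kappa-e^{-V_j})_+$, we have $E\varphi_j^2\le C\tau^2$. The numbers of observations in the cubes are multinomial with equal probabilities. Given these counts, the $\varphi_j$ are independent, and the conditional mean of $\varphi_j$ depends only on the $j$th count. Functions of two different counts have correlation at most $1/(d-1)$. This holds because the maximal correlation of i.i.d. pairs equals that of a single pair (Witsenhausen (1975)). The variance bound follows.

For the increment, note that $E\varphi_j=E(\Phi_j\mid\theta_j=0)/3$. Given $\theta_j=0$, a new observation multiplies $L_j^\pm$ by factors of mean one. Since $\Phi_j$ is convex in $(L_j^+,L_j^-)$, its conditional expected change is nonnegative. On $H_j$ we have $\Phi_j=\kappa-e^{-V_j}$ both before and after the new observation. There the expected change is
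$$
e^{-V_j}\int\{1-(1-\tau^2\psi_j^2)^{1/2}\}\ge c\tau^2/d=c/N .
$$
Summing over $j$ completes the proof of (A.4).

*The decision problem.* The statistician either receives $0$, or places bets and receives $d^{-1/2}\sum_jg_j-f(2N)$, truncated to $[-\Lambda,\Lambda]$, where $\Lambda=C(\log N)^{1/2}$. Given the data, the $g_j$ are independent and bounded. By Hoeffding's inequality, for a large enough constant in $\Lambda$, the Bayes value $W(n)\ge0$ satisfies
$$
E\min[\{F-f(2N)\}_+,1]-1/N\le W(n)\le E\{F-f(2N)\}_++1/N .
$$
By (A.4), $W(2N)\le C\tau$. Let $T$ be a large constant. Then (A.4) and Chebyshev's inequality give $W(n)\ge cT^{1/2}\tau$ for $(TN)^{1/2}\le n-2N\le\tau N$, once $N$ is large.

Now $\tau N=(dN)^{1/2}$ and $d\to\infty$. By the central limit theorem, the case coordinate of $S_T$ falls in this range with limiting probability bounded below independently of $T$. We can therefore fix $T$ so that the value of $\mathcal G\{(2N,2N)+S_T\}$ exceeds that of $\mathcal G(2N,2N)$ by at least $\tau$. The payoff has range $2\Lambda$, so (2.5) yields
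$$
\tau\le2\Lambda T[\delta\{\mathcal C_N,\mathcal G(J)\}+1/N]
$$
for either random design. Since $\tau\ge N^{-1/2}$, the lower bound follows. ∎

### Proof of Proposition 3

Fix $N$, and let $\eta$ be the empirical law of $L$ independent draws from $\eta_0$. As $L\to\infty$, the prevalence under $\eta$ converges in probability to that under $\eta_0$. In either design, the $N$ observed exposures are thus distinct with probability tending to one. Their law, averaged over $\eta$, converges in total variation to their law under $\eta_0$, by Scheffé's lemma.

Given the data, the unobserved atoms of $\eta$ have atomless distributions. So any exposure produced by a kernel is, almost surely, either one of the input exposures or not an atom of $\eta$.

Let $Z=N^{-1/2}\sum_i\{w(E_i)-\rho\}$. Consider the event that a sample has $N$ distinct exposures, all atoms of $\eta$, and that $Z\in A$. If the output of a kernel satisfies this event, then it has the same exposures as the input, and so the same $Z$. Letting $L\to\infty$, we find that each deficiency is at least the probability of $\{Z\in A\}$ in the target design minus its probability in the source design, both computed under $\eta_0$.

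Under $\mathcal I_N$, $Z$ is asymptotically centred normal with variance $\sigma^2=\operatorname{var}\{w(E)\}$. Since $\operatorname{cov}\{w(E),D\}=\sigma^2$, we have $\operatorname{var}[E\{w(E)\mid D\}]=\sigma^4/\{\rho(1-\rho)\}$. Under $\mathcal C_N$, $Z$ is therefore asymptotically centred normal with variance
$$
E[\operatorname{var}\{w(E)\mid D\}]=\sigma^2(1-R^2).
$$
Taking $A$ to be a suitable symmetric interval, or its complement, completes the proof. ∎
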